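\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\mean}[1]{\mathbb E\left[#1\right]}
\newcommand{\one}[1]{1_{\{#1\}}}
\newcommand{\score}{\operatorname{score}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{On the Exponential Gap Between\\ Local Sets and Stopping Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local set of a Poisson point process is a random set that has the spatial Markov property. Stopping sets and continuous-time decision trees, with or without auxiliary randomness, give local sets. We prove that the converse fails by an exponential margin. For every $\epsilon>0$, there are local sets of volume of order $n$ such that, with overwhelming probability and under every coupling, a randomized stopping set of expected volume $e^{cn}$ covers less than an $\epsilon$-fraction of the local set. This is sharp up to a logarithmic factor in the exponent: every local set of volume $n$ can be covered with high probability by an exploration of volume $e^{O(n\log n)}$. For stopping sets, a quadratic volume is enough. We also construct increasing events, and monotone Boolean functions of fair bits, that are determined by a local set of expected size $O(n)$ but by no stopping set of expected size $e^{cn}$. Finally, we prove an exponential gap between local and algorithmically local sets of the discrete Gaussian free field.
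\end{abstract}

\section{Introduction}

A local set is a random region that gives no information about its complement. For a Poisson point process (PPP), this means that, given the region and the points in it, the remaining points still form a PPP. The usual way to obtain such a region is to explore the configuration, choosing what to reveal next from what has already been seen.

Two more restrictive notions are used in stochastic geometry. A \emph{stopping set} is a function of the configuration that does not change when the configuration is modified outside the set. A \emph{continuous-time decision tree} (CTDT) is a growing family of stopping sets, introduced by Last, Peccati and Yogeshwaran~\cite{LPY} in their work on sharp phase transitions and noise sensitivity. Khezeli~\cite{Kh} proves that $\mu$-continuous CTDTs are explorations. He also proves that every stopping set has the spatial Markov property, which is shown independently by Last and Molchanov~\cite{LM}. Allowing auxiliary randomness, one thus has
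\[
\{\text{explorations}\}\subseteq\{\text{randomized stopping sets}\}\subseteq\{\text{local sets}\}.
\]

Both inclusions are strict. For the first, see \cite[Example~2]{LPY} and \cite[Example~4.2]{Kh}. Local sets were introduced for the Gaussian free field by Schramm and Sheffield~\cite{SS}, who distinguish them from \emph{algorithmically local} sets; a non-algorithmic example on three vertices can be found in~\cite{WP}. For independent bits, K\"ohler-Schindler and Steif~\cite{KS} give a function of four bits that is determined by a local set of expected size $21/8$, while stopping sets need $11/4$. In all these examples, it is enough to explore a little more. This leaves open whether the spatial Markov property can always be explained by an exploration of comparable size.

The main result shows that it cannot. Throughout, $\Phi$ is a PPP on a Borel space $\mathbb X$ whose intensity measure $\mu$ is diffuse, locally finite and infinite; e.g., the Lebesgue measure on $\mathbb R^d$. We call $\mu(A)$ the \textbf{volume} of $A$. The formal definitions are given in Section~\ref{sec:def}.

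\begin{theorem}[Exponential Gap]\label{thm:main}
For every $\epsilon\in(0,1]$, there is $c>0$ such that the following holds for all large $n$. There is a local set $Z$ with $\mu(Z)=n\log 2$ such that, for every randomized stopping set $S$ with $\mean{\mu(S)}\leq e^{cn}$ and every coupling of $Z$ and $S$,
\[
\prob{\mu(Z\cap S)\geq\epsilon\mu(Z)}\leq e^{-cn}.
\]
\end{theorem}

In particular, this applies to every randomized CTDT viewed at a stopping time. Note that $S$ is not required to identify $Z$, and that the coupling may use the entire configuration. The theorem also has a qualitative consequence.

\begin{corollary}\label{cor:infinite}
There is a local set whose volume has a finite exponential moment, and which cannot be coupled to lie almost surely in a randomized stopping set of finite expected volume.
\end{corollary}

Stopping sets behave very differently: one of expected volume $L\geq1$ can be covered, with probability $1-\delta$, by an exploration of expected volume $O(L^2/\delta)$ (Proposition~\ref{prop:quadratic}). For local sets, it is not obvious that the cost of covering is bounded by any function of the volume, since the locations of the points range over a continuum. The next result gives such a bound, and shows that Theorem~\ref{thm:main} is sharp up to a factor $\log n$ in the exponent.

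\begin{theorem}[Covering Local Sets]\label{thm:upper}
For all large $n$, every local set $Z$ with $\mu(Z)\leq n$ a.s.\ can be coupled with a stepwise exploration $E$ (Definition~\ref{def:exploration}) such that
\[
\mu(E)\leq n^{13n}\qquad\text{and}\qquad\prob{Z\subseteq E}\geq 1-3\cdot 2^{-n}.
\]
\end{theorem}

In applications, one usually needs some set that determines a given event, rather than a prescribed set. The gap persists in this form, even for increasing events. For a Boolean function $f$ of fair bits, let $\ell(f)$ and $sc(f)$ be the least expected sizes of a local set and of a stopping set that determine $f$. These are the \emph{local witness complexity} and the \emph{subcube partition complexity} of~\cite{KS}. The expected cost of every decision tree for $f$ is at least $sc(f)$.

\begin{theorem}[Determining an Increasing Event]\label{thm:event}
There is $c>0$ such that, for all large $n$, some increasing event is determined by a local set of expected volume at most $3n$, but by no randomized stopping set of expected volume at most $e^{cn}$. Also, there is a monotone Boolean function $f$ with $\ell(f)\leq 4n$ and $sc(f)\geq e^{cn}$.
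\end{theorem}

The construction uses little about the law of the input. In particular, it works in the setting of~\cite[Section~3.2]{SS}.

\begin{theorem}[Gaussian Free Field]\label{thm:gff}
For every $\epsilon\in(0,1]$, there is $c>0$ such that the following holds for all large $n$. On every finite subset of $\mathbb Z^d$ with sufficiently many vertices, the discrete Gaussian free field has a local set $Z$ of $n$ vertices such that $\prob{|Z\cap S|\geq\epsilon n}\leq e^{-cn}$ for every randomized stopping set $S$ with $\mean{|S|}\leq e^{cn}$ and every coupling. This includes all algorithmically local sets $S$ of this expected size.
\end{theorem}

The idea of the construction is as follows. There is a large family of candidate sets, each with a score that can be read inside the set. We choose a candidate with probability proportional to the $t$-th power of its score. In general, such a rule is not local, because the normalizing constant depends on the whole configuration. We arrange that, for every configuration, the score of a uniform candidate is a sum of $t$-wise independent signs. The normalizing constant is then deterministic, and the chosen set is exactly local. Its score is exceptionally large, whereas an exploration can test only a few candidates.

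Several ingredients come from elsewhere. The candidates are given by the replicated secret sharing scheme of Ito, Saito and Nishizeki~\cite{ISN}. Weighting codewords by a nonnegative low-degree polynomial of a score is the principle of decoded quantum interferometry~\cite{DQI}. Bounding the success of an adaptive search by counting the codewords that are mostly read (\emph{list recovery}) is the method of Yamakawa and Zhandry~\cite{YZ}; see~\cite{BCDZ} for entropy bounds on such counts. Rules that become consistent only after averaging appear in the study of causal order~\cite{BFW}. For bits, local sets are the fractional partitions that underlie the partition bound of~\cite{JK}. Finally, Proposition~\ref{prop:quadratic} is a Poisson version of a classical argument for decision trees; see~\cite{BI}, and~\cite{KSS,HJR} for product measures.

Section~\ref{sec:def} contains the definitions and the quadratic bound for stopping sets. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}, Corollary~\ref{cor:infinite} and Theorem~\ref{thm:gff}. Sections~\ref{sec:event} and~\ref{sec:upper} prove Theorems~\ref{thm:event} and~\ref{thm:upper} respectively, and Section~\ref{sec:problems} lists some problems. Since $\Phi$ is simple, we often identify it with its support.

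\section{On Local Sets and Stepwise Explorations}\label{sec:def}

As in~\cite{Kh,LPY}, fix measurable sets $W_k\uparrow\mathbb X$ of finite volume, and let $\boldsymbol N$ be the space of counting measures that are finite on each $W_k$. A family $(Z_a)_a$ of subsets of $\mathbb X$ is \textbf{graph-measurable} if $(x,a)\mapsto\one{x\in Z_a}$ is measurable. We use the Mecke formula and its multivariate version \cite[Theorems~4.1 and~4.4]{LP}.

\begin{definition}[Local Sets]\label{def:local}
Let $\xi$ be a random element of a Borel space, defined on the same probability space as $\Phi$, and let $(Z_a)_a$ be a graph-measurable family indexed by this Borel space. The set $Z:=Z_\xi$ is a \textbf{local set}, with \textbf{label} $\xi$, if conditionally on $(\xi,\Phi|_Z)$, the process $\Phi|_{\mathbb X\setminus Z}$ is a PPP with intensity measure $\mu|_{\mathbb X\setminus Z}$. It \textbf{determines} an event $\mathcal A\subseteq\boldsymbol N$ if $\one{\Phi\in\mathcal A}$ is a.s.\ equal to a measurable function of $(\xi,\Phi|_Z)$.
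\end{definition}

If $\xi$ takes countably many values, then the independence of $\Phi$ on disjoint sets shows that $Z$ is local as soon as
\begin{equation}\label{eq:criterion}
\text{for every $a$, $\ \prob{\xi=a\mid\Phi}$ is a function of $\Phi|_{Z_a}$.}
\end{equation}

\begin{definition}[Stopping Sets~\cite{LPY}]\label{def:stopping}
A \textbf{stopping set} is a graph-measurable family $(S(\varphi))_{\varphi\in\boldsymbol N}$ such that $S(\varphi')=S(\varphi)$ whenever $\varphi'$ and $\varphi$ agree on $S(\varphi)$. A \textbf{randomized stopping set} is a set $S(Y,\Phi)$, where $Y$ is a random element of a Borel space independent of $\Phi$, the family $S(y,\varphi)$ is graph-measurable, and each $S(y,\cdot)$ is a stopping set.
\end{definition}

The spatial Markov property \cite[Theorem~1.4]{Kh} says that a stopping set $S$ is local with label $\Phi|_S$. Hence, a randomized stopping set is local with label $(Y,\Phi|_S)$. A \textbf{coupling} of a local set $Z$ and a randomized stopping set $S$ is any joint law of $(\Phi,\xi,Y)$ under which $(\Phi,\xi)$ and $(\Phi,Y)$ have the given laws.

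\begin{definition}[Stepwise Exploration]\label{def:exploration}
Let $Y$ be independent of $\Phi$ and $k\in\mathbb N$. A \textbf{stepwise exploration} is a sequence $E_0:=\emptyset$, $E_{j+1}:=E_j\cup\Delta_j$ for $j<k$, where the \textbf{revealed set} $\Delta_j$ is a graph-measurable function of $(Y,\Phi|_{E_1},\ldots,\Phi|_{E_j})$. We denote the exploration by its final set $E:=E_k$.
\end{definition}

By induction, each $E_j$ is a randomized stopping set, and the first $j$ steps are measurable with respect to $\mathcal F_j:=\sigma(Y,\Phi|_{E_j})$. So, given $\mathcal F_j$, the unexplored points form a PPP on $\mathbb X\setminus E_j$. Summing over the steps, one gets
\begin{equation}\label{eq:wald}
\mean{\Phi(E\cap A)}=\mean{\mu(E\cap A)}\qquad\text{for every measurable }A.
\end{equation}

\begin{remark}
A CTDT viewed at a stopping time is a stopping set \cite[Lemma~3.5]{Kh}, so our lower bounds apply to CTDTs. Conversely, suppose that a stepwise exploration stays in a fixed $W_l$. Choose a measurable $h:W_l\to[0,1]$ with $\mu$-null level sets. For each value of $Y$, the sets $E_j\cup(\Delta_j\cap\{h\leq s-j\})$, for $j\leq s<j+1$, form a $\mu$-continuous CTDT that reaches $E$ at time $k$.
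\end{remark}

\begin{proposition}[Covering Stopping Sets]\label{prop:quadratic}
Let $S$ be a randomized stopping set with $\mean{\mu(S)}\leq L$. For every integer $J\geq 1$, there is a stepwise exploration $E$, using the randomness of $S$ and further independent randomness, such that
\[
\mean{\mu(E)}\leq J(L+1)\qquad\text{and}\qquad\prob{S\not\subseteq E}\leq 3L/J.
\]
\end{proposition}

\begin{proof}
We suppress $Y$ in the notation $S(Y,\cdot)$. Let $\Psi_0,\Psi_1,\ldots$ be independent copies of $\Phi$. For $j<J$, complete the observed configuration at random and reveal its stopping set:
\[
\Phi_j:=\Phi|_{E_j}+\Psi_j|_{\mathbb X\setminus E_j},\qquad S_j:=S(\Phi_j),\qquad E_{j+1}:=E_j\cup S_j.
\]
Given $(Y,\Psi_0,\ldots,\Psi_{j-1},\Phi|_{E_j})$, the processes $\Phi$ and $\Phi_j$ are i.i.d. In particular, $\mean{\mu(S_j)}\leq L$. Let $D_j:=(S\cap S_j)\setminus E_j$. These are disjoint subsets of $S$.

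Suppose that $\Phi(D_j)=\Phi_j(D_j)=0$. Then $\Phi$ and $\Phi_j$ agree on $S\cap S_j$. So, $\psi:=\Phi|_S+\Phi_j|_{\mathbb X\setminus S}$ agrees with $\Phi$ on $S$ and with $\Phi_j$ on $S_j$. Hence $S=S(\psi)=S_j$, and $\Phi(S\setminus E_j)=\Phi(D_j)=0$. By the symmetry between $\Phi$ and $\Phi_j$, it follows that
\[
\prob{\Phi(S\setminus E_j)>0}\leq 2\mean{\Phi(D_j)}=2\mean{\mu(D_j)}.
\]
The equality is the Mecke formula on $\mathbb X\setminus E_j$, conditionally on $\mathcal F_j$. Here we use that $S_j$ is determined by $\mathcal F_j$, and that $x\in S(\varphi+\delta_x)$ if and only if $x\in S(\varphi)$. The left side is nonincreasing in $j$. So, summing over $j<J$ gives $\prob{\Phi(S\setminus E_J)>0}\leq 2L/J$.

If $\Phi(S\setminus E_J)=0$, then $S(\Phi|_{E_J})=S$. As the last step, reveal $S(\Phi|_{E_J})$ provided that its volume is at most $J$. Since $\prob{\mu(S)>J}\leq L/J$, both bounds follow.
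\end{proof}

\section{Local Sets That Avoid All Stopping Sets}\label{sec:lower}

Fix $\epsilon\in(0,1]$. Let $t$ be the largest even integer not exceeding $(\epsilon/200)^2n$, and put
\[
\theta:=\frac{\sqrt{tn}}{6},\qquad\beta:=\frac{\theta}{16n},\qquad c:=10^{-10}\epsilon^2.
\]
Since $\sqrt{t/n}\leq\epsilon/200$, one has
\begin{equation}\label{eq:parameters}
2t+\beta n\leq\theta/8\leq\epsilon n.
\end{equation}
As $n\to\infty$, one has $t/10^4\sim 25cn$, and $\beta$ tends to a positive limit. We always assume that $n$ is large enough in terms of $\epsilon$.

\subsection{The Discrete Construction}

A \textbf{word} is a family $u=(u_T)_T$, where $T$ ranges over the $t$-element subsets of $\{1,\ldots,n\}$ and $u_T\in\{-1,1\}^T$. For $i\leq n$, the $i$-th \textbf{site} and the $i$-th \textbf{sign} of $u$ are
\[
p_i(u):=\big(i,(u_T)_{T\not\ni i}\big),\qquad s_i(u):=\prod_{T\ni i}u_T(i).
\]
Each word has $n$ distinct sites. Let $\mathcal U$ and $\mathcal P$ be the finite sets of all words and all sites. Given $x\in\{-1,1\}^{\mathcal P}$, define
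\[
\score_x(u):=\sum_{i=1}^n s_i(u)x_{p_i(u)},\qquad\pi_x(u):=\frac{\score_x(u)^t}{m_t\,|\mathcal U|},
\]
where $m_t$ is the $t$-th moment of a sum of $n$ independent uniform signs. Note that $\pi_x(u)$ depends only on the values of $x$ at the sites of $u$.

\begin{lemma}[Exact Normalization]\label{lem:kernel}
For every $x$, $\pi_x$ is a probability measure on $\mathcal U$, and $\pi_x(\{u:|\score_x(u)|<\theta\})\leq 2^{-t}$.
\end{lemma}

\begin{proof}
Fix $x$ and let $u$ be a uniform word. Fix $T$ and condition on all $u_{T'}$ with $T'\neq T$. For $i\in T$, this determines the site $p_i(u)$, while $s_i(u)$ is a known sign times $u_T(i)$. So, the terms $s_i(u)x_{p_i(u)}$, $i\in T$, are independent uniform signs. Every monomial in the expansion of $\score_x(u)^t$ involves at most $t$ indices. Hence, its mean is the same as for fully independent signs, and the mean of $\score_x(u)^t$ is $m_t$. Since $t$ is even, the first claim follows.

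Write $t=2r$. Keeping only the terms of $m_t$ in which $r$ distinct indices appear twice each, one gets
\[
m_t\geq\binom nr\frac{(2r)!}{2^r}\geq\Big(\frac nr\Big)^r\Big(\frac{2r}{e}\Big)^{2r}2^{-r}=\Big(\frac{\sqrt{tn}}{e}\Big)^t.
\]
So, the probability in the second claim is at most $\theta^t/m_t\leq(e/6)^t\leq 2^{-t}$.
\end{proof}

The previous proof used that many words share $t$ given sites. The next lemma shows that the situation changes at $2t$ sites.

\begin{lemma}[Few Words Can Be Tested]\label{lem:count}
For every $\Lambda\subseteq\mathcal P$, at most $|\Lambda|^2$ words have $2t$ or more sites in $\Lambda$.
\end{lemma}

\begin{proof}
Let $M$ be the number of such words. We may assume $M>|\Lambda|$. Let $u$ be uniform among them, and let $N(p)$ be the number of them that have the site $p$. The sites $p_1(u),\ldots,p_n(u)$ are projections of $(u_T)_T$, and each coordinate $u_T$ is retained by exactly $n-t$ of them. So, Shearer's entropy inequality~\cite{CGFS} gives
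\[
(n-t)\log M\leq\sum_{i=1}^nH(p_i(u))=n\log M-\frac1M\sum_{p\in\mathcal P}N(p)\log N(p).
\]
All terms of the last sum are nonnegative, and $\sum_{p\in\Lambda}N(p)\geq 2tM$. By the convexity of $y\log y$,
\[
tM\log M\geq\sum_{p\in\Lambda}N(p)\log N(p)\geq 2tM\log\frac{M}{|\Lambda|}.
\]
This gives $M\leq|\Lambda|^2$.
\end{proof}

We now show that an adaptive search does not find a word with a large score. In the statement, $\Lambda_j$ is the set of sites about which the search has substantial information at time $j$. General weights are allowed for use in Section~\ref{sec:event}. Given deterministic weights $w_i(u)\in[-1,1]$, call a word $u$ \textbf{exceptional} if
\[
\Big|\sum_{i=1}^nw_i(u)x_{p_i(u)}\Big|\geq\theta/4.
\]

\begin{lemma}[Exceptional Words Are Not Found]\label{lem:search}
Let $(x_p)_{p\in\mathcal P}$ be random signs. Let $\emptyset=\Lambda_0\subseteq\cdots\subseteq\Lambda_k\subseteq\mathcal P$ be adapted to a filtration $(\mathcal F_j)_j$, with $|\Lambda_{j+1}\setminus\Lambda_j|\leq 1$. Assume that, for all $j$ and $p$,
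\begin{equation}\label{eq:bias}
\big|\mean{x_p\mid\mathcal F_j,(x_{p'})_{p'\neq p}}\big|\leq\beta\qquad\text{a.s.\ on }\{p\notin\Lambda_j\}.
\end{equation}
Then, the probability that some exceptional word has $2t$ or more sites in $\Lambda_k$ is at most $e^{-20cn}\,\mean{|\Lambda_k|}$.
\end{lemma}

\begin{proof}
Let $\tau_u$ be the first $j$ such that $u$ has at least $2t$ sites in $\Lambda_j$, with $\tau_u:=\infty$ if there is no such $j$. At time $\tau_u$, the word has exactly $2t$ such sites. Condition on $\mathcal F_j$ on the event $\{\tau_u=j\}$, and expose the values of $x$ at the other sites of $u$ one by one. By~\eqref{eq:bias}, each has conditional mean at most $\beta$ in absolute value. By~\eqref{eq:parameters}, if $u$ is exceptional, then the weighted sum of these values, centered by their conditional means, is at least $\theta/8$ in absolute value. This sum is a martingale with at most $n$ increments, each in a predictable interval of length at most $2$. So, by the Azuma--Hoeffding inequality, the conditional probability that $u$ is exceptional is at most
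\[
2\exp\Big(-\frac{(\theta/8)^2}{2n}\Big)=2e^{-t/4608}.
\]

Let $L:=e^{t/10^4}$ and $G_u:=\{\tau_u<\infty,\ |\Lambda_{\tau_u}|\leq L\}$, which is decided at time $\tau_u$. Apply Lemma~\ref{lem:count} to the last $\Lambda_j$ that has size at most $L$. It shows that at most $L|\Lambda_k|$ of the events $G_u$ occur. Hence, the probability in question is at most
\begin{align*}
\prob{|\Lambda_k|>L}+2e^{-t/4608}\sum_u\prob{G_u}&\leq\big(L^{-1}+2Le^{-t/4608}\big)\mean{|\Lambda_k|}\\
&\leq 3e^{-t/10^4}\mean{|\Lambda_k|}.
\end{align*}
Since $t/10^4\sim25cn$, the claim follows.
\end{proof}

\subsection{The Poisson Case}\label{subsec:poisson}

Choose disjoint sets $Q_p\subseteq\mathbb X$, $p\in\mathcal P$, of volume $\log 2$, called \textbf{boxes}, and let $Q$ be their union. Put $x_p:=1$ if $\Phi(Q_p)>0$, and $x_p:=-1$ otherwise. These are independent uniform signs. Given $\Phi$, let $U$ be a random word with law $\pi_x$, and define
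\begin{equation}\label{eq:Z}
Z_u:=\bigcup_{i=1}^nQ_{p_i(u)},\qquad Z:=Z_U.
\end{equation}
By Lemma~\ref{lem:kernel} and~\eqref{eq:criterion}, $Z$ is a local set with label $U$. Its volume is $n\log 2$.

An exploration may reveal small parts of very many boxes. The next proposition shows that this does not help.

\begin{proposition}\label{prop:search}
For every choice of the weights and every stepwise exploration $E$,
\[
\prob{\mu(Z_u\cap E)\geq\epsilon\mu(Z_u)\text{ for some exceptional }u}\leq e^{-10cn}\,\mean{\mu(E\cap Q)}.
\]
\end{proposition}

\begin{proof}
Split each revealed set into its intersections with the boxes and with $\mathbb X\setminus Q$, and reveal these in turn. So, we may assume that each step meets at most one box. Let $\Lambda_j$ be the set of sites $p$ such that $\Phi(E_j\cap Q_p)>0$ or $\mu(E_j\cap Q_p)>\beta\log 2$. It grows by at most one site in each step.

Given $\mathcal F_j$, the signs $x_p$ are independent. If $p\notin\Lambda_j$, then a fraction $\alpha\leq\beta$ of $Q_p$ has been explored and found empty. The conditional mean of $x_p$ is then $1-2\cdot2^{-(1-\alpha)}=1-2^\alpha\in[-\beta,0]$. So,~\eqref{eq:bias} holds.

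If $\mu(Z_u\cap E)\geq\epsilon\mu(Z_u)$, then $u$ has at least $\epsilon n-\beta n\geq 2t$ sites in $\Lambda_k$. Also,~\eqref{eq:wald} gives
\[
\mean{|\Lambda_k|}\leq\mean{\Phi(E\cap Q)}+\frac{\mean{\mu(E\cap Q)}}{\beta\log 2}\leq\frac3\beta\,\mean{\mu(E\cap Q)}.
\]
Now, Lemma~\ref{lem:search} implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be given by~\eqref{eq:Z}, and consider any coupling with $S$. Apply Proposition~\ref{prop:quadratic} with $L=e^{cn}$ and $J=\lceil e^{3cn}\rceil$, taking the further randomness independent of $(\Phi,U,Y)$. This gives a stepwise exploration $E$ with
\begin{equation}\label{eq:cover}
\mean{\mu(E)}\leq 4e^{4cn},\qquad\prob{S\not\subseteq E}\leq 3e^{-2cn}.
\end{equation}
Use the weights $w_i(u):=s_i(u)$. If $\mu(Z\cap S)\geq\epsilon\mu(Z)$, then $U$ is not exceptional, or $S\not\subseteq E$, or the event of Proposition~\ref{prop:search} occurs. The probabilities of these three events do not depend on the coupling. By Lemma~\ref{lem:kernel},~\eqref{eq:cover} and Proposition~\ref{prop:search}, their sum is at most
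\[
2^{-t}+3e^{-2cn}+4e^{-6cn}\leq e^{-cn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Let $Z^{(n)}$, $n\geq n_0$, be the sets of Theorem~\ref{thm:main} for $\epsilon=1$, with labels $U^{(n)}$ that are conditionally independent given $\Phi$. Let $N$ be independent of all these, with $\prob{N=n}$ proportional to $e^{-cn/2}$. By~\eqref{eq:criterion}, $Z:=Z^{(N)}$ is a local set with label $(N,U^{(N)})$. Its volume has a finite exponential moment.

Consider a coupling of $Z$ with a randomized stopping set $S$ of finite expected volume. Extend it to all the labels $U^{(n)}$ by sampling them from their conditional law given $(\Phi,N,U^{(N)})$. For large $n$, Theorem~\ref{thm:main} gives
\[
\prob{N=n,\ Z\subseteq S}\leq\prob{Z^{(n)}\subseteq S}\leq e^{-cn}<\prob{N=n}.
\]
So, $Z\subseteq S$ fails with positive probability.
\end{proof}

\subsection{The Gaussian Free Field}

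Let $h$ be the discrete Gaussian free field on a finite set $V\subseteq\mathbb Z^d$ with zero boundary conditions. We normalize it so that, given all other values, $h_v$ is Gaussian with variance $1$. A random set $Z\subseteq V$ is \textbf{local} if, given $Z$ and $h|_Z$, the rest of $h$ is a free field with these boundary values~\cite{SS}. This holds whenever $\prob{Z=A\mid h}$ is a function of $h|_A$ for every $A$. Randomized stopping sets are defined as in Definition~\ref{def:stopping}, with $\mathbb R^V$ in place of $\boldsymbol N$. They include the algorithmically local sets, which are the results of stepwise explorations.

\begin{proof}[Proof of Theorem~\ref{thm:gff}]
Assume $|V|\geq|\mathcal P|$ and regard $\mathcal P$ as a subset of $V$. Put $x_p:=(-1)^{\lfloor h_p/\beta\rfloor}$. Given $h$, let $U$ have law $\pi_x$ and let $Z$ be its set of sites. Then $Z$ is local.

Run the first $J=\lceil e^{3cn}\rceil$ steps in the proof of Proposition~\ref{prop:quadratic}, replacing $\Phi_j$ by a field sampled from the conditional law of $h$ given the past. If $D_j=\emptyset$, the argument given there shows that $S=S_j$, and hence $S\subseteq E_j$. So, $\prob{S\not\subseteq E_j}\leq\mean{|D_j|}$. Summing over $j$ gives $\prob{S\not\subseteq E_J}\leq e^{-2cn}$. Also, $\mean{|E_J|}\leq 2e^{4cn}$.

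Reveal the vertices of this exploration one at a time, and let $\Lambda_j$ be the set of sites among the first $j$ of them. The event $\{p\notin\Lambda_j\}$, and the history on this event, depend only on the auxiliary randomness and on $h|_{V\setminus\{p\}}$. Given these, $h_p$ has a Gaussian density $\gamma$ of variance $1$. The function $y\mapsto(-1)^{\lfloor y/\beta\rfloor}$ has a primitive bounded by $\beta$, and $\int|\gamma'|<1$. So, integration by parts gives~\eqref{eq:bias}. Since $\epsilon n\geq 2t$, Lemmas~\ref{lem:kernel} and~\ref{lem:search}, with $w_i=s_i$, give
\[
\prob{|Z\cap S|\geq\epsilon n}\leq 2^{-t}+e^{-2cn}+2e^{-16cn}\leq e^{-cn}.\qedhere
\]
\end{proof}

\section{Events Determined by Local Sets}\label{sec:event}

We now turn the exceptional words into witnesses for an increasing event. A local set can find such a witness, but a stopping set cannot.

\begin{proof}[Proof of Theorem~\ref{thm:event}]
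Take $\epsilon=1$ in Section~\ref{sec:lower}. A \textbf{block} consists of the boxes $Q_p$, $p\in\mathcal P$, and one more box $Q'_u$ of volume $\log 2$ for each word $u$, all disjoint. A word $u$ is a \textbf{witness} in the block if $\Phi(Q'_u)>0$ and, for some $\eta\in\{-1,1\}$,
\begin{equation}\label{eq:witness}
\sum_{i:\,s_i(u)=\eta}x_{p_i(u)}\geq\theta/4.
\end{equation}
Take $R$ disjoint blocks, where $R\geq1$ satisfies $(2/3)^RR(|\mathcal P|+|\mathcal U|)\leq 1$. Let $\mathcal A$ be the event that some block has a witness. This event is increasing.

\begin{claim}\label{claim:find}
In a given block, the word $U$ of Subsection~\ref{subsec:poisson} is a witness with probability at least $1/3$.
\end{claim}

\begin{proof}
Let $X:=\sum_ix_{p_i(U)}$. Given $U$ and the values of $x$ at its sites, the other values are independent uniform signs. So,
\[
|\mathcal P|=\mathbb E\Big[\Big(\sum_{p\in\mathcal P}x_p\Big)^2\Big]=\mean{X^2}+|\mathcal P|-n.
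\]
Thus $\mean{X^2}=n$, and $\prob{|X|>\theta/2}\leq 4n/\theta^2=144/t$. Suppose that $|X|\leq\theta/2$ and $|\score_x(U)|\geq\theta$, and let $\eta$ be the sign of the score. Then, the sum in~\eqref{eq:witness} equals $(X+|\score_x(U)|)/2\geq\theta/4$. Finally, given $(x,U)$, the box $Q'_U$ is nonempty with probability $1/2$. By Lemma~\ref{lem:kernel}, $U$ is a witness with probability at least $(1-144/t-2^{-t})/2\geq 1/3$.
\end{proof}

Sample such a word independently in each block. If the first witness among these words is in block $j$, let $Z$ be the union of the sets $Z_U\cup Q'_U$ over the first $j$ blocks, labelled by the $j$ words. If none of the words is a witness, let $Z$ be the union of all blocks, with a separate label. Whether $u$ is a witness depends only on the points in $Z_u\cup Q'_u$. So,~\eqref{eq:criterion} holds, and $Z$ is a local set that determines $\mathcal A$. By Claim~\ref{claim:find} and the choice of $R$, the expected number of boxes in $Z$ is at most $3(n+1)+1\leq 4n$. Hence, $\mean{\mu(Z)}\leq 3n$. Also, $\prob{\Phi\in\mathcal A}\geq 1/3$.

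\begin{claim}\label{claim:nofind}
No randomized stopping set $S$ with $\mean{\mu(S)}\leq e^{cn}$ determines $\mathcal A$.
\end{claim}

\begin{proof}
Assume that $S$ does. The blocks have finite total volume. So, given $(Y,\Phi|_S)$, there is a positive probability that they contain no further point. It follows that $\one{\Phi\in\mathcal A}=\one{\Phi|_S\in\mathcal A}$ a.s. Take $E$ as in~\eqref{eq:cover}. Since $\mathcal A$ is increasing,
\begin{equation}\label{eq:seen}
\prob{\Phi|_E\in\mathcal A}\geq 1/3-3e^{-2cn}.
\end{equation}
Add one more step to $E$: in every block, reveal $Z_u$ for each word $u$ with $\Phi(E\cap Q'_u)>0$. By~\eqref{eq:wald}, the resulting exploration $E'$ has expected volume at most $4(n+1)e^{4cn}$.

If $\Phi|_E\in\mathcal A$, then in some block there is a word $u$ with $Z_u\subseteq E'$ that satisfies~\eqref{eq:witness} for $\Phi|_E$, and hence also for $\Phi$. This word is exceptional for the weights $w_i(u):=\one{s_i(u)=\eta}$. Apply Proposition~\ref{prop:search} to each block and each $\eta$, and sum. Since the blocks are disjoint,
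\[
\prob{\Phi|_E\in\mathcal A}\leq 2e^{-10cn}\,\mean{\mu(E')}\leq 8(n+1)e^{-6cn}.
\]
This contradicts~\eqref{eq:seen}.
\end{proof}

It remains to treat Boolean functions. The indicator of $\mathcal A$ is a monotone function $f$ of the fair bits that record which boxes are nonempty. The set $Z$ is constructed from these bits alone, so $\ell(f)\leq 4n$. A stopping set of bits that determines $f$ gives a stopping set of $\Phi$ that determines $\mathcal A$, namely the union of the corresponding boxes. So, Claim~\ref{claim:nofind} gives $sc(f)\geq e^{cn}$.
\end{proof}

\begin{remark}
The event $\mathcal A$ has probability close to $1$, so it is easy to guess. Theorem~\ref{thm:event} concerns determining it with certainty, as in~\cite{KS}. In particular, it does not conflict with the polynomial bounds of~\cite{HJR}, which allow an error.
\end{remark}

\section{Covering Local Sets by Exploration}\label{sec:upper}

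In this section, we prove Theorem~\ref{thm:upper}. The main step is Claim~\ref{claim:chain}, an inclusion--exclusion argument. It shows that any finite set of points that can lie in $Z$ can be reached from a proper subset of itself.

Let $\lambda:=\sum_{k\geq 0}\mu^{\otimes k}/k!$, regarded as a measure on the finite subsets of $\mathbb X$. Below, $A$ and $B$ denote finite sets. For measurable $f\geq 0$, the multivariate Mecke formula reads
\begin{equation}\label{eq:mecke}
\mathbb E\Big[\sum_{B\subseteq\Phi}f(B,\Phi)\Big]=\int\mean{f(B,\Phi\cup B)}\lambda(dB).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\mu(Z_a)\leq n$ for every label $a$. Put $m:=3n$. For every set $W$ of finite volume, locality gives
\[
e^{\mu(W)}=\mean{2^{\Phi(W)}}=\mean{2^{\Phi(W\cap Z)}e^{\mu(W\setminus Z)}}\geq e^{\mu(W)-n}\,\mean{2^{\Phi(W\cap Z)}}.
\]
Hence $\mean{2^{\Phi(Z)}}\leq e^n$, and
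\begin{equation}\label{eq:points}
\prob{\Phi(Z)>m}\leq(e/8)^n\leq 2^{-n}.
\end{equation}

Let $K(\varphi,da)$ be a regular conditional law of $\xi$ given $\Phi=\varphi$. Define
\[
\nu_A(da):=\one{A\subseteq Z_a}\,\mean{K(\Phi\cup A,da)}.
\]
Write $\nu_A=g(A)\rho_A$, where $g(A)$ is the total mass and $\rho_A$ is a probability measure (a fixed one if $g(A)=0$). Note that $g(\emptyset)=1$. We abbreviate $\rho_A(\{a:B\subseteq Z_a\})$ to $\rho_A(B\subseteq Z)$, and similarly for other conditions and measures.

\begin{claim}\label{claim:chain}
For $\lambda$-a.e.\ nonempty $B$, one has $g(B)\leq\sum_{A\subsetneq B}g(A)\rho_A(B\subseteq Z)$.
\end{claim}

\begin{proof}
For measurable $f\geq 0$, compute the mean of $\sum_{x\in\Phi\setminus Z}f(x,\Phi\setminus\{x\},\xi)$ in two ways. First, integrate out $\xi$ given $\Phi$ and use the Mecke formula. Second, use the Mecke formula outside $Z$, conditionally on $(\xi,\Phi|_Z)$. One gets
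\begin{multline*}
\int\mathbb E\Big[\int\one{x\notin Z_a}f(x,\Phi,a)K(\Phi\cup\{x\},da)\Big]\mu(dx)\\
=\int\mathbb E\Big[\int\one{x\notin Z_a}f(x,\Phi,a)K(\Phi,da)\Big]\mu(dx).
\end{multline*}
So, for $\mu$-a.e.\ $x$, almost surely, $K(\Phi\cup\{x\},\cdot)$ and $K(\Phi,\cdot)$ agree on $\{a:x\notin Z_a\}$. By~\eqref{eq:mecke}, an almost sure property of $\Phi$ is an almost sure property of $\Phi\cup A$ for $\lambda$-a.e.\ $A$. Hence, for $\lambda$-a.e.\ $B$ and all $D\subseteq B$, the function
\[
A\mapsto\mean{K(\Phi\cup A,\{a:D\cap Z_a=\emptyset\})},\qquad A\subseteq B,
\]
depends only on $A\setminus D$. If $D=\emptyset$, it is constant. In both cases, its sum against $(-1)^{|A|}$ vanishes. Since $\one{B\subseteq Z_a}=\sum_{D\subseteq B}(-1)^{|D|}\one{D\cap Z_a=\emptyset}$, it follows that
\[
\sum_{A\subseteq B}(-1)^{|A|}\nu_A(B\subseteq Z)=0.
\]
The term $A=B$ has absolute value $g(B)$, and the claim follows.
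\end{proof}

\begin{claim}\label{claim:dominate}
Almost surely, as measures on the labels,
\[
\one{\Phi(Z_a)\leq m}K(\Phi,da)\leq e^n\sum_{B\subseteq\Phi,\,|B|\leq m}\nu_B(da).
\]
\end{claim}

\begin{proof}
Let $f\geq 0$ be measurable and put $F(a,B):=\mean{f(a,\Phi\cup B)}$. The event $\Phi\cap Z_a=\emptyset$ has probability at least $e^{-n}$ and is independent of $\Phi\setminus Z_a$. So, $\mean{f(a,(\Phi\setminus Z_a)\cup B)}\leq e^nF(a,B)$. Using locality, and then~\eqref{eq:mecke} twice,
\begin{align*}
\mean{f(\xi,\Phi)\one{\Phi(Z)\leq m}}&\leq e^n\,\mean{F(\xi,\Phi\cap Z)\one{\Phi(Z)\leq m}}\\
&\leq e^n\,\mathbb E\Big[\sum_{B\subseteq\Phi,\,|B|\leq m}\int\one{B\subseteq Z_a}F(a,B)K(\Phi,da)\Big]\\
&=e^n\int_{|B|\leq m}\int F(a,B)\,\nu_B(da)\,\lambda(dB)\\
&=e^n\,\mathbb E\Big[\sum_{B\subseteq\Phi,\,|B|\leq m}\int f(a,\Phi)\,\nu_B(da)\Big].
\end{align*}
This implies the claim, because the labels lie in a Borel space.
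\end{proof}

We now define a random \textbf{search tree}. Its nodes are \textbf{chains} $\emptyset=B_0\subsetneq B_1\subsetneq\cdots\subsetneq B_k$ with $B_k\subseteq\Phi$ and $|B_k|\leq m$, and the root is the chain with $k=0$. At a node ending in $B_k$, draw a label $a$ from $\rho_{B_k}$ with fresh randomness, and reveal $Z_a$. If $\Phi(Z_a)>n^2$, the node has no children. Otherwise, it has one child for each $B_{k+1}$ such that $B_k\subsetneq B_{k+1}\subseteq\Phi\cap Z_a$ and $|B_{k+1}|\leq m$.

For the chains with $|B_k|=b$, there are at most $2^b$ possible sequences of increment sizes, and at most $n^{2b}$ nodes for each sequence. So, the tree has at most $M:=(2n^2)^{m+1}$ nodes. Given $\Phi$, the mean measure of the labels drawn in the tree is
\[
q:=\sum_{\text{chains}}\Big(\prod_{j<k}\rho_{B_j}\big(B_{j+1}\subseteq Z,\ \Phi(Z)\leq n^2\big)\Big)\rho_{B_k}.
\]
Let $K'$ be the minimum of the measures $K(\Phi,\cdot)$ and $e^nq$, and let $\alpha\in[0,1]$ be its total mass.

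\begin{claim}\label{claim:mass}
One has $\mean{\alpha}\geq 1-2\cdot 2^{-n}$.
\end{claim}

\begin{proof}
Define $\bar q$ like $q$, but without the conditions $\Phi(Z)\leq n^2$. By~\eqref{eq:mecke}, almost surely, Claim~\ref{claim:chain} holds for all nonempty finite subsets of $\Phi$. Iterating it bounds $g(B)$ by the sum of $\prod_{j<k}\rho_{B_j}(B_{j+1}\subseteq Z)$ over the chains ending in $B$. So, Claim~\ref{claim:dominate} gives $K(\Phi,\cdot)\leq e^n\bar q$ on $\{a:\Phi(Z_a)\leq m\}$. By~\eqref{eq:points}, it is enough to show that the expected total mass of $e^n(\bar q-q)$ is at most $2^{-n}$.

For each label $a$, Markov's inequality for $e^{\Phi(Z_a)}$ gives $\prob{\Phi(Z_a)>n^2-m}\leq e^{5n-n^2}$. Apply~\eqref{eq:mecke} to the last set of the chain, and take a union bound over the at most $m$ labels drawn before it. The expected total mass of $\bar q-q$ is then at most
\[
me^{5n-n^2}\int_{|B|\leq m}\ \sum_{\emptyset=B_0\subsetneq\cdots\subsetneq B_k=B}\ \prod_{j<k}\rho_{B_j}(B_{j+1}\subseteq Z)\,\lambda(dB).
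\]
Fix the sizes $r_j$ of the increments $B_{j+1}\setminus B_j$. The corresponding part of the integral is an iterated $\lambda$-integral over the increments. Integrate them out, starting from the last. Since $\mu(Z_a)\leq n$, the result is at most $\prod_jn^{r_j}/r_j!$. So, the whole integral is at most $(2n)^{m+1}$. Finally, $me^{6n-n^2}(2n)^{m+1}\leq 2^{-n}$ for large $n$.
\end{proof}

Let $E$ be the stepwise exploration that runs $R:=\lceil nMe^n\rceil$ search trees with independent randomness. Its volume is at most $nMR\leq n^{13n}$ for large $n$.

It remains to construct the coupling, which is done by rejection sampling. Condition on $\Phi$. If $\alpha=0$, sample $\xi$ from $K(\Phi,\cdot)$. Otherwise, in each tree, select at most one node, each with probability $1/M$. Accept its label $a$ with probability $\frac{dK'}{d(e^nq)}(a)$. The accepted label of one tree has the sub-probability law $K'/(Me^n)$. So, the first accepted label among all trees has law $\kappa K'$, where
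\[
\kappa=\frac{1-\big(1-\alpha/(Me^n)\big)^R}{\alpha}\geq\frac{1-e^{-n\alpha}}{\alpha}\geq 1-e^{-n}.
\]
Keep this label with probability $(1-e^{-n})/\kappa$, and call it $\xi$. If no label is kept, sample $\xi$ from the normalization of $K(\Phi,\cdot)-(1-e^{-n})K'$. Then, $\xi$ has conditional law $K(\Phi,\cdot)$, as required. If a label is kept, then $Z_\xi$ is one of the revealed sets. By Claim~\ref{claim:mass}, this has probability
\[
(1-e^{-n})\mean{\alpha}\geq 1-3\cdot 2^{-n}.\qedhere
\]
\end{proof}

\section{Problems}\label{sec:problems}

Can the volume $n^{13n}$ in Theorem~\ref{thm:upper} be replaced by $e^{O(n)}$? For fair bits, the answer is yes. One samples a set $A$ and values on it from the law of the local set and its contents, reads $A$, and accepts with probability $2^{|A|-n}$ if the values match. Each trial succeeds with probability $2^{-n}$.

Is the quadratic dependence on $L$ in Proposition~\ref{prop:quadratic} optimal for a fixed error probability?

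The local set of Theorem~\ref{thm:main} is scattered over a very large region, so a stopping set can cover it and still have a small density there. Is there a stationary local set in $\mathbb R^d$ of small density such that every stationary randomized stopping set containing it has density one?

Finally, is there an analogue of Theorem~\ref{thm:gff} for the continuum Gaussian free field, with local sets connected to the boundary? The volume would have to be replaced by another notion of size, such as capacity.

\begin{thebibliography}{99}

\bibitem{BFW} \"A.~Baumeler, A.~Feix and S.~Wolf. Maximal incompatibility of locally classical behavior and global causal order in multiparty scenarios. \emph{Phys. Rev. A} 90, 2014.

\bibitem{BI} M.~Blum and R.~Impagliazzo. Generic oracles and oracle classes. In \emph{Proc. FOCS}, 1987.

\bibitem{BCDZ} J.~Brakensiek, Y.~Chen, M.~Dhar and Z.~Zhang. Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities. Preprint, 2025.

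\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 1986.

\bibitem{HJR} P.~Harsha, R.~Jain and J.~Radhakrishnan. Partition bound is quadratically tight for product distributions. arXiv:1512.01968.

\bibitem{ISN} M.~Ito, A.~Saito and T.~Nishizeki. Secret sharing scheme realizing general access structure. In \emph{Proc. IEEE Globecom}, 1987.

\bibitem{JK} R.~Jain and H.~Klauck. The partition bound for classical communication complexity and query complexity. arXiv:0910.4266.

\bibitem{DQI} S.~P.~Jordan, N.~Shutty, M.~Wootters, A.~Zalcman, A.~Schmidhuber, R.~King, S.~V.~Isakov, T.~Khattar and R.~Babbush. Optimization by decoded quantum interferometry. arXiv:2408.08292.

\bibitem{KSS} J.~Kahn, M.~Saks and C.~Smyth. The dual BKR inequality and Rudich's conjecture. \emph{Combin. Probab. Comput.} 20, 2011.

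\bibitem{Kh} A.~Khezeli. On stopping sets and continuous-time decision trees. arXiv:2610.22011.

\bibitem{KS} L.~K\"ohler-Schindler and J.~E.~Steif. A study of distributional complexity measures for Boolean functions. arXiv:2408.12995.

\bibitem{LM} G.~Last and I.~Molchanov. Efron type identities for stopping sets and Poisson hulls. arXiv:2608.06038.

\bibitem{LPY} G.~Last, G.~Peccati and D.~Yogeshwaran. Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees. arXiv:2101.07180.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{SS} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. arXiv:1008.2447.

\bibitem{WP} W.~Werner and E.~Powell. Lecture notes on the Gaussian free field. arXiv:2004.04720.

\bibitem{YZ} T.~Yamakawa and M.~Zhandry. Verifiable quantum advantage without structure. In \emph{Proc. FOCS}, 2022.

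\end{thebibliography}

\end{document}
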